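# Uniform accuracy of the Gross-Pitaevskii energy in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupling parameter of a two-dimensional Bose gas depends on its density, and is usually carried over to trapped gases by assuming that the density varies slowly. We prove for hard discs that no such assumption is needed: the Gross-Pitaevskii functional with the self-consistent local coupling gives the many-body energy with a relative error of the order of the peak coupling, uniformly in the density profile and the particle number. No local coupling achieves a smaller order. The resulting energy estimate holds in every non-negative trap, and extends to all repulsive radial interactions of finite range.

## 1. Introduction

Planar Bose gases can now be confined in boxes, rings, lattices and disordered potentials, and their ground states are routinely calculated from the Gross-Pitaevskii equation (GPE). In two dimensions (2D) the coupling in this equation depends logarithmically on the density [2]. Lee and Morgan [1] proposed to determine it self-consistently at each point. They found numerically that the results differ substantially from those of the simpler local formula of Kolomeisky *et al* [3], but much less from those of a suitable constant coupling. Their argument assumes slow variation on the scale of the healing length, and does not bound the error relative to the many-body problem.

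Rigorous results are most precise for the homogeneous gas. The leading term of its energy was proved by Lieb and Yngvason [4], and the next terms [5] by Fournais *et al* [6]. Caraci, Cenatiempo and Schlein [7] treated the Gross-Pitaevskii limit on a torus.

For trapped gases, Lieb, Seiringer and Yngvason [8] proved that the ratio of the exact and Gross-Pitaevskii energies tends to one as $N\to\infty$. Their trap has a fixed shape, which must be asymptotically homogeneous in the Thomas-Fermi regime, and their limit theorems give no rate. Gradient corrections have been calculated perturbatively [9]. For arbitrary states of hard discs, Lundholm, Portmann and Solovej [10] bounded the energy below by a local functional with the correct logarithm, but with a prefactor far from the correct one.

In this paper we prove upper and lower bounds which have the correct prefactor, hold for arbitrary profiles, and agree up to an error of optimal order. Profile-independent estimates of a similar kind were obtained for electrons by Lewin, Lieb and Seiringer [11].

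The result is stated in section 2. Section 3 introduces the method for the lower bound in a homogeneous gas, section 4 extends it to arbitrary densities, and section 5 gives the upper bound. In section 6 we test the three couplings considered in [1] against the exact energy.

## 2. The coupling parameter and the many-body energy

We set $\hbar^2/2m=1$. A state of $N$ hard discs is a normalized $\Psi\in H^1_0(\{|x_i-x_j|>a\text{ for all }i\ne j\})$. Its energy is $T[\Psi]=\sum_i\int|\nabla_i\Psi|^2$, and its density $\rho_\Psi$ has integral $N$. All densities are total densities, and condensation is not assumed.

As in [1], let $a_{\rm 2D}=ae^{\gamma}$, where $\gamma$ is Euler's constant. The self-consistent coupling at density $n$ is $g=8\pi\delta(n)$, where $\delta$ is the small solution of

$$\frac1\delta=\ln\frac1{\pi\delta\, n a_{\rm 2D}^2}.\tag{1}$$

Differentiation gives $n\delta'=\delta^2/(1-\delta)$. We fix $0<\eta\le1/4$, define $n_\eta$ by $\delta(n_\eta)=\eta$, and from now on freeze the coupling at $\delta(n)=\eta$ for $n>n_\eta$. Then

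$$0\le\delta(n)-\delta(n')\le2\eta\,\delta(n)\ln(n/n')\qquad(0<n'\le n),\tag{2}$$

and in particular $\delta(n/2)\ge\delta(n)/2$. The Gross-Pitaevskii functional is

$$\mathcal E[\rho]=\int\left(|\nabla\sqrt\rho|^2+U(\rho)\right),\qquad U(n)=4\pi\delta(n)n^2 .$$

**Theorem 1.** *There are absolute constants $C$ and $\eta_0>0$ such that the following hold for all $\eta\le\eta_0$ and all $N\ge1$.*

*(a) Every hard-disc state satisfies $T[\Psi]\ge(1-C\eta)\,\mathcal E[\rho_\Psi]$.*

*(b) If $0\le\rho\le n_\eta$, $\int\rho=N$ and $\sqrt\rho\in H^1(\mathbb R^2)$, there is a symmetric hard-disc state with density exactly $\rho$ and $T[\Psi]\le(1+C\eta)\,\mathcal E[\rho]$.*

The exact density functional of Levy and Lieb [12], $F[\rho]=\inf\{T[\Psi]:\rho_\Psi=\rho\}$, therefore obeys

$$\big|F[\rho]-\mathcal E[\rho]\big|\le C\,\delta(\|\rho\|_\infty)\,\mathcal E[\rho]\tag{3}$$

whenever $\|\rho\|_\infty\le n_{\eta_0}$. In the dilute regime, part (a) gives the inequality of [10] its asymptotically sharp constant while also retaining the gradient term.

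Below, $C$ denotes absolute constants which may change from line to line, and $\eta_0$ is decreased when necessary. We use the maximal function

$$\mathsf Mh(x)=\sup_{r>0}\Big(\operatorname{avg}_{B(x,r)}|h|^{3/2}\Big)^{2/3}.$$

The Hardy-Littlewood theorem in $L^{4/3}$ gives $\|\mathsf Mh\|_2\le C\|h\|_2$.

## 3. A lower bound in homogeneous systems

Following Dyson [13], we let each particle move among the others, regarded as fixed obstacles. We set up the argument with weights, which will be needed in the next section.

Let $\Lambda$ be a bounded Lipschitz domain, $n$ a positive Lipschitz function and $s$ a bounded positive function. Given an allowed configuration in $\Lambda$, let $D_j$ be a closed disc of radius $a_j\le a$ centred at $x_j$, and put $\Omega_i=\Lambda\setminus\bigcup_{j\ne i}D_j$. Let $G_i$ be the Dirichlet Green function of $-\nabla\cdot n\nabla$ in $\Omega_i$ with pole at $x_i$, extended by zero. All boundary points are regular, so $G_i$ is continuous away from its pole.

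Let $\tau$ solve $-\nabla\cdot n\nabla\tau=s$ in $\Omega_i$ with zero boundary values. Testing this equation with $|u|^2/\tau$ gives

$$\int n|\nabla u|^2\ge\int\frac{s}{\tau}|u|^2\tag{4}$$

for Lipschitz $u$ of compact support in $\Omega_i$. This is the classical supersolution inequality, which also underlies the effective potential of localization landscape theory [14]. At the position of particle $i$ the function $\tau$ has the value $\tau_i=\int sG_i$.

The $\tau_i$ cannot all be large, because the particles share a single source $s$. To see this, choose numbers $M_i\ge\max_{\partial D_i}G_i$ and put

$$u_i=\min(G_i/M_i,1),\qquad q_i=\int su_i .$$

On $D_j$ every $u_i$ with $i\ne j$ vanishes, so $\sum_iu_i\le1$ there. Outside the discs the maximum principle gives $u_i=G_i/M_i$. The sum therefore solves the homogeneous equation in $\Lambda\setminus\bigcup_jD_j$, with boundary values at most one. Hence $\sum_iu_i\le1$ everywhere, and

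$$\sum_iq_i\le\int_\Lambda s,\qquad \tau_i=M_iq_i+\int_{D_i}s\,(G_i-M_i)_+ .\tag{5}$$

Any particle may be omitted from the sum by setting $q_i=0$.

It remains to bound $G_i$ in terms of its own integral $\tau_i$. Take $n=s=1$ and $a_j=a$, and let $Z$ be the point at which Brownian motion from $x_i$ leaves $\Omega_i$. Then $\mathbb EZ=x_i$ and $\mathbb E|Z-x_i|^2=4\tau_i$. Jensen's inequality gives

$$G_i(y)=\frac1{2\pi}\,\mathbb E\ln\frac{|y-Z|}{|y-x_i|}\le\frac1{4\pi}\ln\Big(1+\frac{4\tau_i}{|y-x_i|^2}\Big).\tag{6}$$

We take for $M_i$ the right-hand side at $|y-x_i|=a$. The last integral in (5) is then at most $a^2/4$, so $q_i\ge Q(1/\tau_i)$, where

$$Q(\epsilon)=\frac{4\pi(1-a^2\epsilon/4)_+}{\epsilon\ln(1+4/(a^2\epsilon))}.$$

This is a product of two non-negative, convex, non-increasing functions, so it has the same three properties. By (4), the energy per particle $\epsilon$ is at least the expectation of $N^{-1}\sum_i1/\tau_i$. Jensen's inequality and (5) give $Q(\epsilon)\le|\Lambda|/N$, that is,

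$$\epsilon\,\ln\Big(1+\frac4{a^2\epsilon}\Big)\ \ge\ \frac{4\pi N}{|\Lambda|}\Big(1-\frac{a^2\epsilon}4\Big).\tag{7}$$

This explicit bound holds for every $N$, every such container and every density. With $\epsilon=4\pi\delta N/|\Lambda|$, equality in (7) reduces at low density to (1), with $a$ in place of $a_{\rm 2D}$. The self-consistent logarithm thus arises without introducing a healing length.

## 4. A lower bound in inhomogeneous systems

We need a version of (6) for a weight whose gradient is controlled only on average. Put $\kappa=1/108$.

**Lemma.** *Let $G$ be one of the Green functions above, with pole at $x$. Suppose that $\operatorname{avg}_{B(x,r)}|\nabla n|\le\kappa\, n(x)/R$ for all $r\le2R$. Then for $0<|y-x|\le R$,*

$$n(x)G(y)\le\frac1{2\pi}\ln\frac R{|y-x|}+C(1+J),\qquad J=\frac1{R^2}\int_{\{n\ge n(x)/2\}}nG .\tag{8}$$

*Proof.* By scaling, take $x=0$, $R=1$ and $n(0)=1$. Let $\langle\cdot\rangle_t$ denote the mean over the circle of radius $t$, and let $m(t)$ be the maximum of $G$ on that circle. By the maximum principle $m$ is non-increasing. Since the pole is logarithmic,

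$$K=\sup_{0<t\le2}\frac{m(t)}{1+\ln(2/t)}<\infty .$$

Integrating the hypothesis by parts gives

$$\int_0^r\langle|\nabla n|\rangle_t\,dt\le\kappa r\qquad(r\le2).\tag{9}$$

In particular $|\langle n\rangle_t-1|\le\kappa t$. Call $t$ regular if $\langle|\nabla n|\rangle_t\le8\kappa$. By (9), the regular radii in $(r/2,r)$ have measure at least $3r/8$. After discarding a null set of radii, we have $|n-1|\le(1+8\pi)\kappa t\le t/4$ on every regular circle.

We select two such circles. For the outer one, averaging provides a regular $t_1\in(1,2)$ with $\langle nG\rangle_{t_1}\le J$.

For the inner one, fix $r\le1$. We claim that $G\ge m(r)-9$ on the whole of some regular circle of radius $t_0\in(r/2,r)$. We may assume $m(r)>9$. Testing the equation for $G$ with $h=\min\{(G-m(r)+9)_+,9\}$ gives $\int n|\nabla h|^2=9$. If the claim failed, $h$ would take both values $0$ and $9$ on every regular circle in this range. The Cauchy-Schwarz inequality would then give

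$$\int n|\nabla h|^2\ge\frac{3r}8\cdot\frac12\cdot\frac{18^2}{2\pi r}>9,$$

a contradiction. (This is the Courant-Lebesgue argument.) It follows that

$$m(r)\le9+(1+r/3)\langle nG\rangle_{t_0}.$$

The flux through a circle is at most one. Indeed, let $\zeta\ge0$ be a radial cutoff equal to one near the pole. Testing with $\zeta\min(G/\lambda,1)$, dropping a non-negative term and letting $\lambda\to0$ gives $\int n\nabla G\cdot\nabla\zeta\le1$. Hence, for almost every $t$,

$$-\frac d{dt}\langle nG\rangle_t\le\frac1{2\pi t}+m(t)\langle|\nabla n|\rangle_t .$$

Since $1+\ln(2/t)$ is decreasing, (9) bounds the integral of the last term by $\kappa K\int_0^2(1+\ln(2/t))\,dt=4\kappa K$. Integrating from $t_0$ to $t_1$, we obtain

$$m(r)\le9+\Big(1+\frac r3\Big)\Big(J+\frac1{2\pi}\ln\frac4r+4\kappa K\Big)\qquad(r\le1).\tag{10}$$

Together with $m(t)\le m(1)$ for $t\ge1$, this gives $K\le C(1+J)+16\kappa K/3$, and so $K\le C(1+J)$. Substitution in (10) proves (8), because $r\ln(4/r)$ is bounded. ∎

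We now prove Theorem 1(a). By approximation in $H^1$ and lower semicontinuity of $\mathcal E$, we may take $\Psi$ smooth and compactly supported in the allowed region. Let $\Lambda$ be an open disc containing the support of $\rho=\rho_\Psi$. For $\lambda>0$ put

$$n=\rho+\lambda,\quad\phi=\sqrt n,\quad s=U(n),\quad\varepsilon=s/n,\quad a_j=a\min\big\{1,\sqrt{n_\eta/n(x_j)}\big\}.$$

Writing $\delta$ for $\delta(n(x_j))$, equation (1) gives, at $x_j$,

$$\varepsilon a_j^2=4e^{-2\gamma}e^{-1/\delta},\qquad na_j^2\le\delta .\tag{11}$$

We first separate the gradient energy, as in the Hoffmann-Ostenhof inequality [15]. Expanding the square gives

$$\sum_i\int n(x_i)\Big|\nabla_i\frac{\Psi}{\phi(x_i)}\Big|^2=T[\Psi]-\int\Big(2-\frac\rho n\Big)|\nabla\phi|^2 .$$

Applying (4) in each variable, we find

$$T[\Psi]\ge\int|\nabla\phi|^2+\int\sum_i\frac{\varepsilon(x_i)}{\tau_i}\,|\Psi|^2 .\tag{12}$$

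Next we define a local length $R(x)$ by

$$\frac1R=\sqrt\varepsilon+C_1\frac{\mathsf M(\nabla\phi)}{\phi}.\tag{13}$$

The Poincaré-Sobolev inequality, with a telescoping sum over dyadic discs, gives

$$\Big(\operatorname{avg}_{B(x,r)}|\phi-\phi(x)|^4\Big)^{1/4}\le Cr\,\mathsf M(\nabla\phi)(x).$$

If the absolute constant $C_1$ is large, Hölder's inequality then yields, for $r\le2R(x)$,

$$\operatorname{avg}_{B(x,r)}n^2\le16\,n(x)^2,\qquad\operatorname{avg}_{B(x,r)}|\nabla n|\le\kappa\, n(x)/R(x).\tag{14}$$

We claim that each particle satisfies

$$\frac\varepsilon{\tau_i}+q_i\ge2\varepsilon-\frac{C\delta}{R^2},\tag{15}$$

where $n$, $\varepsilon$, $\delta$ and $R$ are now evaluated at $x_i$. If $R<a_i$, then $\varepsilon R^2\le\delta$ by (11). The right-hand side of (15) is then non-positive for $C\ge2$, and we take $q_i=0$.

Otherwise we apply the lemma. Put $\theta=\varepsilon R^2\le1$. Wherever $n(y)\ge n/2$ we have $s(y)\ge\varepsilon\, n(y)/4$, so $J\le4\tau_i/\theta$. We may thus choose

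$$M_i=\frac1n\Big[\frac1{2\pi}\ln\frac R{a_i}+C\Big(1+\frac{4\tau_i}\theta\Big)\Big].$$

Since $R^2\le1/\varepsilon$ and $4e^{-2\gamma}>1$, the first term in the bracket is at most $1/(4\pi\delta)$ by (11). By (8), (14) and (11),

$$\int_{D_i}s\,(G_i-M_i)_+\le\frac1{2\pi n}\int_{D_i}s(y)\ln\frac{a_i}{|y-x_i|}\,dy\le Cna_i^2\le C\delta .$$

With $\beta=C\delta/\theta$, equation (5) now gives

$$\frac{q_i}\varepsilon\ge\frac{\tau_i-\beta}{1+\beta(1+\tau_i)}\ge\min(\tau_i,2)-7\beta .$$

In the last step we used that the fraction increases with $\tau_i$. Since $1/\tau+\min(\tau,2)\ge2$, this proves (15).

Finally we sum (15) over the particles and use (5) and (12):

$$T[\Psi]\ge\int|\nabla\phi|^2+2\int\rho\,\varepsilon-\int_\Lambda s-C\eta\int_\Lambda\frac n{R^2}.\tag{16}$$

By (13) and the maximal inequality, the last integral is at most $2\int_\Lambda s+C\int|\nabla\phi|^2$. Letting $\lambda\to0$ proves Theorem 1(a). ∎

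## 5. An upper bound at prescribed density

For $N=1$ we take $\Psi=\sqrt\rho$. For $N\ge2$ we use a Jastrow function [13] whose range follows the local healing length, with a one-body factor adjusted to give the density $\rho$ exactly.

*The pair function.* Put $\nu=1/(100\eta)$ and define $b(x)$ by

$$b\int_{B(x,b)}\rho^{3/2}=\nu^{3/2}.$$

Inclusion of discs shows that $|b(x)-b(y)|\le|x-y|$. By Hölder's inequality,

$$\int_{B(x,b)}\rho(y)\,H\Big(\frac{y-x}b\Big)dy\le\nu\|H\|_{L^3(B(0,1))}.\tag{17}$$

Let $\rho_*=\mathsf M\rho$, so that $\rho\le\rho_*\le n_\eta$ almost everywhere. Put $\delta_*=\delta(\rho_*)$ and $L=\ln(b/2a)$. Since $\nu\le\pi^{2/3}b^2\rho_*$, equation (1) gives $2L\ge1/\delta_*-\ln(\eta/\delta_*)-C$. As $\delta_*\ln(\eta/\delta_*)\le\eta$, it follows that

$$0<1/L\le2\delta_*(1+C\eta)\le3\eta .\tag{18}$$

With $b_{xy}=\min\{b(x),b(y)\}$, define

$$f(x,y)=\frac{\ln(|x-y|/a)}{\ln(b_{xy}/a)}\qquad(a<|x-y|<b_{xy}),$$

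with $f=0$ at smaller and $f=1$ at larger separations. This function is symmetric and Lipschitz. Where $f<1$ we have $b(x)/2\le b_{xy}\le b(x)$. Therefore

$$w:=1-f^2\le6\eta\ln_+\frac{b(x)}{|x-y|},\qquad|\nabla_xf|\le\frac{\mathbf 1_{a<|x-y|<b_{xy}}}{\ln(b_{xy}/a)}\Big(\frac1{|x-y|}+\frac2{b(x)}\Big),\tag{19}$$

and the logarithm in the last denominator lies between $L(x)$ and $L(x)+\ln2$. The $L^3$ norm of $\ln|y|$ on the unit disc is $(3\pi/4)^{1/3}<4/3$, so (17) gives

$$\int\rho(y)w(x,y)\,dy\le\frac1{12},\qquad\int\rho(y)w(x,y)^2\,dy\le C\eta .\tag{20}$$

*Fixing the density.* Let $p=\rho/N$. For a probability density $z\le2p$ and $k\le N$, let $\mathbb E_k$ denote expectation in the probability measure proportional to

$$\prod_{i\le k}z(x_i)\prod_{i<j\le k}f(x_i,x_j)^2 .$$

By (20), the density of one particle conditioned on the others is at most $6z/5$. The conditional mean of $w(x,x_i)$ is therefore at most $1/(5N)$. It follows that $Y_x=\prod_{i\le k}f(x,x_i)^2$ satisfies $4/5\le\mathbb E_kY_x\le1$.

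On the convex set $\{1\le h\le2\}\subset L^2(p)$, consider the map $h\mapsto1/\mathbb E_{N-1}Y_x$, calculated with $z=ph/\int ph$. It maps the set into itself. Weak convergence of $h$ implies weak convergence of its tensor powers, and hence pointwise and norm convergence of the image. The map is thus continuous and compact, and Schauder's theorem gives a fixed point. (This is a simple case of the inverse problem solved in [16].)

With this $z$, let $\Psi\propto\prod_i\sqrt{z(x_i)}\prod_{i<j}f(x_i,x_j)$. Its density is proportional to $z(x)\,\mathbb E_{N-1}Y_x$, and so equals $\rho$. The fixed point $h$ is Lipschitz, so $\Psi$ is a hard-disc state.

Put $A=\sum_{j\ge2}\nabla_1\ln f(x_1,x_j)$. Differentiating the fixed point equation gives $\nabla\ln\sqrt{h(x)}=-\mathbb E_N[A\,|\,x_1=x]$. Thus

$$\nabla_1\ln\Psi=\nabla\ln\sqrt{p(x_1)}+A-\mathbb E_N[A\,|\,x_1]$$

where $\Psi>0$. The cross term in the square averages to zero, and

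$$T[\Psi]=\int|\nabla\sqrt\rho|^2+\int\rho(x)\operatorname{Var}(A\,|\,x_1=x)\,dx .\tag{21}$$

*Correlations.* We use the Poincaré inequality for weakly dependent variables [17], and include its proof by path coupling. Let $P_i$ resample $x_i$ conditionally on the other $k-1$ particles, and put $P=k^{-1}\sum_iP_i$. Deleting one other particle changes the conditional law of $x_i$ by at most $1/(5N)$ in total variation. Moving that particle therefore changes it by at most $2/(5N)$.

Two configurations which differ in one coordinate can thus be coupled so that, after one step, they differ in at most $1-1/(2k)$ coordinates on average. For bounded $\Phi$, the oscillation of $P^l\Phi$ is consequently $O((1-1/(2k))^l)$ as $l\to\infty$. Since $P$ is self-adjoint, its spectral gap is at least $1/(2k)$, which means that

$$\operatorname{Var}_k\Phi\le2\sum_i\mathbb E_k(\Phi-P_i\Phi)^2 .$$

Removing the $i$th factor from $Y_x$ changes it by at most $w(x,x_i)$. Hence (20) gives

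$$\operatorname{Var}_kY_x\le C\eta .\tag{22}$$

Put $\sigma=\eta+1/N$ and $l=\min(3,N)$. The marginals $p_j$ of $\Psi^2$ then satisfy

$$p_j(x_1,\dots,x_j)=e^{O(\sigma)}\prod_{i\le j}p(x_i)\prod_{i<i'\le j}f(x_i,x_{i'})^2\qquad(j\le l).\tag{23}$$

To see this, note that $p_l$ is proportional to $\prod z\,\prod f^2\;\mathbb E_{N-l}[\prod_{i\le l}Y_{x_i}]$. The expectation lies in $[2/5,1]$, and by (22) it equals $e^{O(\eta)}\prod_i\mathbb E_{N-l}Y_{x_i}$. This gives (23) for $j=l$, up to a constant factor and with $p$ replaced by the probability density $\tilde p\propto z\,\mathbb E_{N-l}Y_x$. By (20), integrating out one variable contributes a factor $e^{O(1/N)}$. The case $j=0$ then shows that the constant is $e^{O(\sigma)}$, and the case $j=1$ shows that $\tilde p=e^{O(\sigma)}p$.

*The energy.* We split the variance in (21) into diagonal terms and covariances. By (23),

$$\operatorname{Var}(A\,|\,x)\le(1+C\sigma)\int\rho(y)|\nabla_xf|^2dy+CI(x),$$

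$$I(x)=\iint\rho(y)\rho(y')\,|\nabla_xf(x,y)|\,|\nabla_xf(x,y')|\,\big(\sigma+w(y,y')\big)\,dy\,dy'.$$

In $I(x)$ both $r=|x-y|$ and $r'=|x-y'|$ are less than $b=b(x)$. By (19), the two gradients are at most $3/(Lr)$ and $3/(Lr')$, and the last factor is at most $C\sigma(1+\ln_+(2b/|y-y'|))$. By symmetry and the arithmetic-geometric mean inequality, we may replace $1/(rr')$ by $r^{-3/2}r'^{-1/2}$. The $y'$ integral is then at most $C\nu b^{-1/2}$ by (17), and the $y$ integral is at most $Cb^{1/2}\rho_*(x)$. Hence

$$I\le C\sigma\nu\rho_*/L^2\le C\sigma\delta_*\rho_* .$$

For the diagonal term, (19) gives

$$|\nabla_xf|^2\le S(x,y)+\frac{8\cdot\mathbf 1_{r<b}}{L^2br},\qquad S(x,y)=\frac{\mathbf 1_{a<r<b_{xy}}}{r^2\ln^2(b_{xy}/a)}.$$

The second term contributes at most $C\rho_*/L^2\le C\eta\delta_*\rho_*$ to the variance. Since $S$ is symmetric, we may use $\rho(x)\rho(y)\le\frac12(\rho(x)^2+\rho(y)^2)$ in the first. With (18), this gives

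$$\iint\rho(x)\rho(y)S\le\int\rho^2\,\frac{2\pi(L+\ln2)}{L^2}\le(1+C\eta)\int4\pi\delta_*\rho^2 .$$

By (2), $\delta_*\rho^2\le\delta(\rho)\rho^2+2\eta\delta_*\rho\rho_*$. Collecting these estimates, we obtain

$$T[\Psi]\le\mathcal E[\rho]+C\sigma\int U(\rho_*).\tag{24}$$

It remains to bound the last integral. Suppose that $\rho^{3/2}$ has mean $t^{3/2}$ on some disc. At least half of this mean comes from the set $\rho\ge t/2$, on which $\delta(\rho)\ge\delta(t)/2$. It follows that $U(\rho_*)\le C\big(\mathsf M\sqrt{U(\rho)}\big)^2$, and so $\int U(\rho_*)\le C\int U(\rho)$.

Ladyzhenskaya's inequality, $\int\rho^2\le CN\int|\nabla\sqrt\rho|^2$, gives $N^{-1}\int U(\rho)\le C\eta\int|\nabla\sqrt\rho|^2$. Both parts of $\sigma$ therefore contribute at most $C\eta\,\mathcal E[\rho]$ to (24). This proves Theorem 1(b). ∎

## 6. Accuracy of solutions to the Gross-Pitaevskii equation

Let $V:\mathbb R^2\to[0,\infty]$ be any measurable trap, and let $E$ be the exact ground state energy of $N$ hard discs in it. Let $\psi\ge0$ be a ground state solution of

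$$-\nabla^2\psi+V\psi+g\psi^3=\mu\psi,\qquad\int\psi^2=N.$$

By this we mean that $\psi$ is a ground state of the linear operator $-\nabla^2+V+g\psi^2$. Its energy is $E_{\rm GP}=\int(|\nabla\psi|^2+V\psi^2+\frac12g\psi^4)$. We set

$$\eta=1\big/\ln\big(8/(\mu a_{\rm 2D}^2)\big),\qquad\text{so that}\quad\mu=8\pi\eta\,n_\eta .$$

The constant coupling of [1] is then $g=8\pi\eta$, and the self-consistent one is $g=8\pi\delta(\psi^2)$.

**Theorem 2.** *Let $0<\eta\le\eta_0$. For either coupling, and with $\rho$ the density of any many-body ground state,*

$$|E-E_{\rm GP}|\le C\eta\,E_{\rm GP},\qquad\int g\,(\rho-\psi^2)^2\le C\eta\,E_{\rm GP}.\tag{25}$$

*The constants are independent of $V$ and $N$. The energy estimate also holds for any radial pair potential $v\ge0$ of finite range and scattering length $a>0$, with $C$ and $\eta_0$ depending only on $v$.*

*Proof.* Testing the GPE with $(\psi-\sqrt{n_\eta})_+$ shows that $\psi^2\le n_\eta$, as in [8]. The freezing of the coupling therefore does not affect $\psi$, and $8\pi\delta(\psi^2)\le g\le8\pi\eta$. Theorem 1(b) gives $E\le(1+C\eta)E_{\rm GP}$.

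For $n<n_\eta$ put $t=8\pi\delta(n)n$. By (1),

$$4\pi\eta n^2-U(n)=\tfrac12\eta\, n\,t\ln(\mu/t)\le\tfrac12\eta\mu n .$$

Thus $U(\rho)\ge\frac12g\rho^2-\frac12\eta\mu\rho$ for all $\rho\ge0$. The ground state property of $\psi$ gives

$$\int\big(|\nabla\sqrt\rho|^2+V\rho\big)\ge\int(\mu-g\psi^2)\rho .$$

Moreover $\mu N=E_{\rm GP}+\frac12\int g\psi^4\le2E_{\rm GP}$. Every density with $\int\rho\le N$ therefore satisfies

$$\mathcal E[\rho]+\int V\rho\ge(1-\eta)E_{\rm GP}+\frac12\int g(\rho-\psi^2)^2-\mu\Big(N-\int\rho\Big).\tag{26}$$

Since $V\ge0$, Theorem 1(a) and the upper bound now give both parts of (25) for hard discs.

Now let $v$ have range $R_0$, and allow the constants to depend on $v$. By (2), multiplying $a$ by a fixed factor changes $\delta$ by a factor $1+O(\eta)$. Hard discs with exclusion distance $R_0$ therefore supply the upper bound.

For the lower bound put $W=\frac12\min(v,R_0^{-2})$ and

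$$\omega(x)=\frac1{2\pi}\int W(y)\ln_+\frac{|y|}{|x|}\,dy,\qquad\chi_i=\Big(1-\sum_{j\ne i}\omega(x_i-x_j)\Big)_+ .$$

The function $\omega$ vanishes beyond $R_0$, diverges at the origin, and satisfies $\nabla^2\omega=W$ elsewhere. Hence $\chi_i=0$ when $x_i$ is within $2a'$ of another particle, for some $a'>0$ depending only on $v$. Integration by parts gives

$$\sum_i\int|\nabla_i(\chi_i\Psi)|^2\le T_W:=T[\Psi]+\int\sum_{i\ne j}W(x_i-x_j)|\Psi|^2 ,$$

and $T_W$ is at most the kinetic plus interaction energy of $\Psi$.

We repeat section 4 with exclusion distance $a'$, using $\chi_i\Psi$ in the $i$th term and setting $q_i=0$ where $\chi_i=0$. The density is replaced by $\rho'\le\rho_\Psi$, the sum over $i$ of the $x_i$-marginals of $|\chi_i\Psi|^2$. Since $\sum_i\chi_i^2q_i\le\sum_iq_i$, the derivation of (16) is unchanged. It gives $T_W\ge(1-C\eta)\mathcal E[\rho']$.

To bound the missing mass, fix the particles other than $i$ and choose a maximal $R_0$-separated subset of them. The discs of radius $2R_0$ about these points have bounded overlap and cover $\{\chi_i<1\}$. On such a disc the lowest Neumann eigenvalue of $-\nabla^2+W$ is positive. Hence $N-\int\rho'\le CR_0^2T_W$. Since $\mu R_0^2\le Ce^{-1/\eta}\le C\eta$, applying (26) to $\rho'$ completes the proof. ∎

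The third coupling studied in [1] is that of [3], namely $8\pi\delta_K$ with $1/\delta_K=\ln(1/(\pi na_{\rm 2D}^2))$. By (1), $1/\delta_K=1/\delta-\ln(1/\delta)$, so $\delta_K\ge\delta+\delta^2\ln(1/\delta)$. Let $n_K\le n_\eta$ be the density calculated with this coupling, and $E_K$ its energy. Applying Theorem 1(b) to $n_K$ gives

$$E_K-E\ge\int\delta(n_K)\ln\frac1{\delta(n_K)}\,U(n_K)-C\eta E_K .$$

Suppose that interactions in the region $\delta(n_K)\ge\eta/2$ account for a fixed fraction of $E_K$. For small $\eta$, this coupling then overestimates the exact energy by a relative amount at least of order $\eta\ln(1/\eta)$. It is thus asymptotically less accurate than either of the other two, consistent with the numerical comparison in [1].

Finally, no choice of local coupling improves the order of the error in (3). Suppose that replacing $U$ by a continuous $\tilde U$, with $\tilde U(0)=0$, gave a relative error $o(\eta)$ uniformly for $\rho\le n_\eta$. Testing on arbitrarily wide plateaux and using (3) shows that $\tilde U(n)\ge U(n)/2$ for small $n$.

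Now take $N$ smooth bumps of a fixed shape, each of unit mass and height $n_\eta$, with supports more than $a$ apart. Placing one particle in each bump and symmetrizing shows that $F[\rho]\le\int|\nabla\sqrt\rho|^2$. By scaling, $\int U(\rho)\ge c\eta\int|\nabla\sqrt\rho|^2$, with $c>0$ depending only on the shape. The modified functional therefore has a relative error at least of order $\eta$, which is a contradiction.

For the coupling (1), an error of this order is present even in the homogeneous gas. In our notation, the energy density proved in [6] is $U(n)\big(1+\delta/2+o(\delta)\big)$. This already excludes the much smaller corrections, of order $na_{\rm 2D}^2/\ln(na_{\rm 2D}^2)$, anticipated in [1].

## 7. Conclusions

We have proved that the Gross-Pitaevskii functional with the self-consistent coupling of Lee and Morgan approximates the exact density functional of dilute hard discs with relative error $O(1/|\ln(\|\rho\|_\infty a^2)|)$. The estimate needs neither slow variation nor a large particle number, and its order is optimal among local couplings. For ground state energies it gives an error bound independent of the trap, for every repulsive radial interaction of finite range. The same bound holds for the constant coupling fixed by the chemical potential, whereas the formula without self-consistency loses a logarithmic factor.

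Apart from the explicit bound (7), we have not evaluated the constants, so the theorems do not provide numerical error bars at a given experimental density. They also do not determine the numerical factor inside the logarithm in (1), and they do not cover vortex states.
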